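\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\BB{\boldsymbol{\mathcal{B}}}
\def\t{\mathbf{t}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\id}{id}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\begin{document}

\title{Positive finiteness in alternate and Cantor real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
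A Cantor real base has Property (PF) if the numbers with finite greedy expansion are closed under addition, and Property (F) if they are closed under subtraction as well. We characterize the alternate bases, of any period $p$, that have (PF) but not (F). The product of such a base over one period is a Pisot number, the base has a positive algebraic conjugate, and a finite test completes the description. If all members of the base are at least $3/2$, the criterion reduces to $p$ finite expansions and the spectral radius of one $p\times p$ matrix. The same matrix yields a sufficient condition for (PF) and (F) which strictly extends the class found by Mas\'akov\'a, Pelantov\'a and Studeni\v{c}ov\'a and answers a question of theirs in the negative. We also extend their theorem to bases that are not periodic.
\end{abstract}

\section{Introduction}\label{sec:intro}

The numeration systems of R\'enyi~\cite{Renyi57} expand real numbers greedily in the powers of one base $\beta>1$. In a Cantor real base $\BB=(\beta_n)_{n\geq1}$, studied in~\cite{CD20,CC21}, the base may change at every step, and a number $x\in[0,1)$ is written as
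$$
x=\sum_{n\geq1}\frac{x_n}{\beta_1\beta_2\cdots\beta_n}.
$$
A base with period $p$ is called an alternate base. Its arithmetic depends strongly on the product $\delta=\beta_1\cdots\beta_p$, see~\cite{CCK22,MP24}. We ask when the sum of two finite expansions is again finite, which is the positive finiteness property (PF). The finiteness property (F) requires the same of differences too.

For $p=1$, both properties go back to Frougny and Solomyak~\cite{FS92}. They proved (PF) for the bases whose expansion of $1$ has non-increasing digits, and (F) when this expansion is also finite. Further sufficient conditions for (F) appear in~\cite{Hollander,AFMP03}, but no algebraic description of (F) is known. The difference between the two properties, on the other hand, is fully understood. Akiyama~\cite{Akiyama06} showed that $\beta$ has (PF) without (F) exactly when the expansion of $1$ is infinite and non-increasing.

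Alternate bases were treated by Mas\'akov\'a, Pelantov\'a and Studeni\v{c}ov\'a~\cite{MPS}. They showed that (PF) forces $\delta$ to be a Pisot or a Salem number. Their main result, \cite[Theorem~3.2]{MPS}, concerns the expansions $\t^{(\ell)}$ of $1$ in the shifts of the base. It says that the inequalities
\begin{equation}\label{eq:GFS}
t_1^{(\ell)}\geq t_2^{(\ell-1)}\geq t_3^{(\ell-2)}\geq\cdots\qquad\text{for all $\ell$ modulo $p$}
\end{equation}
imply (PF), and that they imply (F) if all $\t^{(\ell)}$ are finite. As far as we know, this is the largest explicit class available so far. They asked whether every alternate base with (PF) but not (F) satisfies~\eqref{eq:GFS}, see \cite[Remark~6.6]{MPS}.

We show that the answer is negative, and we give a necessary and sufficient condition which is valid for all alternate bases. The results are stated in Section~\ref{sec:main}. In Section~\ref{sec:necessary} we prove that, for a base with (PF), the only obstruction to (F) is a positive algebraic conjugate, and that $\delta$ is a Pisot number whenever the obstruction occurs. Section~\ref{sec:sufficient} completes the characterization and gives a sufficient condition for (PF) in arbitrary Cantor real bases. In Section~\ref{sec:class} we turn this condition into a matrix criterion. What remains open, namely Property (F) in general and the Salem case within it, is discussed in Section~\ref{sec:comments}.

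Several ideas come from earlier work. Akiyama~\cite{Akiyama06} based his proof for $p=1$ on the expansion of $\floor{\beta}+1$, and our carry rules generalize this relation. The recursion for carries is a position-dependent form of the one used by Hollander~\cite{Hollander} and in shift radix systems~\cite{ABBPT05}. Lexicographic rewriting and periodic weights are used in~\cite{AFMP03,MPS}. Our spectral condition is the analogue of the $M$-matrix condition for chip-firing games, see~\cite{GK15}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finiteness in Cantor real bases}

We write $\N=\{0,1,2,\dots\}$. A \emph{Cantor real base} is a sequence $\BB=(\beta_n)_{n\geq1}$ of reals $\beta_n>1$ with infinite product. Put $W_0=1$ and $W_n=W_{n-1}/\beta_n$. The digits $x_n$ and the remainders $R_n(x)$ of $x\in[0,1)$ are defined by
$$
R_0(x)=x,\qquad x_n=\floor{R_{n-1}(x)/W_n},\qquad R_n(x)=R_{n-1}(x)-x_nW_n .
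$$
Thus $R_n(x)$ is the only number in $[0,W_n)$ congruent to $R_{n-1}(x)$ modulo $W_n\Z$, and $0\leq x_n<\beta_n$. The sequence $x_1x_2\cdots$ is the \emph{expansion} of $x$. It is \emph{finite} if almost all digits vanish, that is, if some $R_n(x)$ is zero. A finitely supported sequence $(z_k)$ in $\N$ is the expansion of $\sum z_kW_k$ if and only if
\begin{equation}\label{eq:greedy}
\sum_{k>N}z_kW_k<W_N\qquad\text{for all }N.
\end{equation}

The same algorithm, applied to $x=1$ in the shifted base $\BB^{(\ell)}=(\beta_n)_{n\geq\ell}$, produces a sequence $\t^{(\ell)}=t^{(\ell)}_1t^{(\ell)}_2\cdots$. It is convenient to index its digits by their position in $\BB$, so we put $t_{m,k}=t^{(m+1)}_{k-m}$ for $k>m$. Then
\begin{equation}\label{eq:t}
W_m=\sum_{k>m}t_{m,k}W_k,\qquad \sum_{k>N}t_{m,k}W_k<W_N\quad\text{for }N>m.
\end{equation}

\begin{definition}
Let $\Fin(\BB)$ be the set of $x\in[0,1)$ with finite expansion. The base $\BB$ has \emph{Property (PF)} if $x+y\in\Fin(\BB)$ whenever $x,y\in\Fin(\BB)$ and $x+y<1$. It has \emph{Property (F)} if, in addition, $x-y\in\Fin(\BB)$ whenever $x,y\in\Fin(\BB)$ and $x\geq y$.
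\end{definition}

Let $S$ be the set of all finite sums of the numbers $W_n$, $n\geq1$, with repetitions allowed and with $0$ included. Each of these $W_n$ lies in $\Fin(\BB)$, and $\Fin(\BB)\subset S$. Hence
\begin{equation}\label{eq:PF}
\BB\text{ has (PF)}\iff \Fin(\BB)=S\cap[0,1).
\end{equation}

\begin{lemma}\label{l:concat}
For every $y\in\Fin(\BB)$ there is $\varepsilon>0$ such that each $\eta\in[0,\varepsilon)$ satisfies $y+\eta<1$, and $y+\eta\in\Fin(\BB)$ if and only if $\eta\in\Fin(\BB)$.
\end{lemma}

\begin{proof}
Choose $K$ with $R_K(y)=0$, and let $\varepsilon=\min_{0\leq N\leq K}(W_N-R_N(y))$. For $0\leq\eta<\varepsilon$, induction gives $R_N(y+\eta)=R_N(y)+\eta$ for $N\leq K$. As $\eta<W_K$, we get $R_K(y+\eta)=\eta=R_K(\eta)$. So the two expansions agree after position $K$.
\end{proof}

The next statement extends \cite[Proposition~5.8]{MPS} to non-periodic bases.

\begin{proposition}\label{p:split}
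Let $\BB$ be a Cantor real base with (PF). If every $W_m$, $m\geq1$, is a finite sum of numbers $W_k$ with $k>m$, then $\BB$ has (F).
\end{proposition}

\begin{proof}
Let $x,y\in\Fin(\BB)$ with $x>y$, and take $\varepsilon$ for $y$ from Lemma~\ref{l:concat}. Using the assumption repeatedly, write $x$ as a finite sum of numbers $W_k$, all smaller than $\varepsilon$. Let $s$ be the first partial sum with $s\geq y$. Then $s\in\Fin(\BB)$ by~\eqref{eq:PF}, and $s-y<\varepsilon$, so $s-y\in\Fin(\BB)$. Therefore $x-y=(x-s)+(s-y)\in S$, and~\eqref{eq:PF} applies again.
\end{proof}

\subsection{Alternate bases}

If $\beta_{n+p}=\beta_n$ for all $n$, we write $\BB=(\beta_1,\dots,\beta_p)$ and $\delta=\beta_1\cdots\beta_p$. We then extend $\beta_n$, $W_n$ and $t_{m,k}$ to all integer indices by
$$
\beta_{n+p}=\beta_n,\qquad W_{n+p}=W_n/\delta,\qquad t_{m+p,k+p}=t_{m,k}.
$$
Every $x\geq0$ now has an expansion $(x_n)_{n\in\Z}$, obtained by starting the algorithm at any $m$ with $x<W_m$. Criterion~\eqref{eq:greedy} remains valid, and division by $\delta$ shifts the expansion by $p$ places. Let $\widehat S=\bigcup_{j\geq0}\delta^jS$ be the set of finite sums of the $W_n$, $n\in\Z$. By~\eqref{eq:PF}, the base has (PF) if and only if all elements of $\widehat S$ have finite expansions.

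Recall that an algebraic integer $\delta>1$ whose other conjugates have modulus at most $1$ is a \emph{Salem number} if one of them has modulus $1$, and a \emph{Pisot number} otherwise. We use the following two results.

\begin{theorem}[{\cite[Theorem~3.1]{MPS}}]\label{t:MPS}
If an alternate base has (PF), then $\delta$ is a Pisot or a Salem number and $\beta_1,\dots,\beta_p\in\Q(\delta)$.
\end{theorem}

\begin{theorem}[{\cite{CCK22}}]\label{t:CCK}
If $\delta$ is a Pisot number and $\beta_1,\dots,\beta_p\in\Q(\delta)$, then every $x\in\Q(\delta)\cap[0,1)$ has an eventually periodic expansion.
\end{theorem}

\begin{definition}
An alternate base has a \emph{positive conjugate} if $\delta$ is algebraic, all $\beta_i$ lie in $\Q(\delta)$, and some embedding $\psi\neq\id$ of $\Q(\delta)$ into $\C$ satisfies $\psi(\beta_i)>0$ for all $i$.
\end{definition}

For such $\psi$, all $\psi(W_n)$ are positive. If $\delta$ is a Pisot or a Salem number, then $0<\psi(\delta)<1$, and so $\psi(W_n)$ grows exponentially as $n\to+\infty$.

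\section{Main results}\label{sec:main}

The first theorem holds for all alternate bases. It involves the numbers
$$
\theta_{m,N}=W_N+\sum_{m<k\leq N}t_{m,k}W_k\qquad(m<N),
$$
which arise by cutting off an expansion of $1$ and raising the last digit by one. By~\eqref{eq:t}, we have $\theta_{m,N}>W_m$.

\begin{theorem}\label{thm:char}
An alternate base has Property (PF) but not Property (F) if and only if the following three conditions hold.
\begin{enumerate}
\item The product $\delta$ is a Pisot number.
\item The base has a positive conjugate.
\item All the numbers $\theta_{m,N}$ have finite expansions.
\end{enumerate}
Under the first two conditions, the third is decidable by testing finitely many pairs $(m,N)$. Moreover, an alternate base with (PF) has (F) if and only if it has no positive conjugate.
\end{theorem}

It was shown in \cite[Theorem~3.1]{MPS} that (F) excludes a positive conjugate. The last sentence of Theorem~\ref{thm:char} supplies the converse. To obtain a more explicit criterion, we introduce the relations used for carrying.

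\begin{definition}
A \emph{carry rule} at position $n$ is an identity
\begin{equation}\label{eq:rule}
b_nW_n=W_{n-1}+\sum_{k>n}a_{n,k}W_k,
\end{equation}
where $b_n\geq1$ and $a_{n,k}\geq0$ are integers and only finitely many $a_{n,k}$ are non-zero.

Suppose that an alternate base has carry rules at the positions $1,\dots,p$. We extend them to all $n\in\Z$ by $b_{n+p}=b_n$ and $a_{n+p,k+p}=a_{n,k}$. Their \emph{carry matrix} is the $p\times p$ matrix $A$ which acts on $p$-periodic sequences $u=(u_n)$ by
\begin{equation}\label{eq:A}
(Au)_n=\frac1{b_n}\Big(u_{n-1}+\sum_{k>n}a_{n,k}u_k\Big).
\end{equation}
Its spectral radius is denoted by $\varrho$.
\end{definition}

\begin{theorem}\label{thm:matrix}
Let $\BB$ be an alternate base with carry rules at the positions $1,\dots,p$.
\begin{enumerate}
\item If $\varrho\leq1$, then $\BB$ has (PF) and $\delta$ is a Pisot number.
\item The base has (PF) but not (F) if and only if $\varrho<1$ and $\delta\notin\N$.
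\end{enumerate}
In particular, $\varrho=1$ implies (F).
\end{theorem}

Every base satisfying~\eqref{eq:GFS} has carry rules with $\varrho\leq1$, see Remark~\ref{r:GFS}. Unless some members of the base are small, carry rules are also necessary for (PF), and we obtain the following.

\begin{corollary}\label{c:large}
Let $\BB$ be an alternate base such that
\begin{equation}\label{eq:large}
\beta_{n-1}\beta_n>\ceil{\beta_n}\qquad\text{for all }n,
\end{equation}
which is the case if all $\beta_n\geq3/2$. For $n=1,\dots,p$, put $b_n=\ceil{\beta_n}$, and let $a_{n,n+1}a_{n,n+2}\cdots$ be the expansion of $b_n-\beta_n$ in the base $\BB^{(n+1)}$. Then $\BB$ has (PF) but not (F) if and only if $\delta\notin\N$, these $p$ expansions are finite, and the resulting carry matrix has $\varrho<1$.
\end{corollary}

For $p=1$, the inequality $\varrho<1$ says that the digits of $\ceil\beta-\beta$ have sum less than $\ceil\beta-1$. This is the condition of~\cite{Akiyama06}. Example~\ref{ex:small} shows that the assumption~\eqref{eq:large} cannot be omitted.

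Our last theorem removes periodicity from \cite[Theorem~3.2]{MPS}.

\begin{theorem}\label{thm:cantor}
Let $\BB$ be any Cantor real base such that $t^{(\ell+1)}_j\geq t^{(\ell)}_{j+1}$ for all $\ell\geq2$ and $j\geq1$.
\begin{enumerate}
\item If, for each $\ell\geq2$, equality holds for all but finitely many $j$, then $\BB$ has (PF).
\item The base has (F) if and only if $\t^{(\ell)}$ is finite for every $\ell\geq2$.
\end{enumerate}
\end{theorem}

For alternate bases, the additional assumption in Item~1 is automatic (Remark~\ref{r:GFS}). The next two examples lie outside the class~\eqref{eq:GFS}. The first of them settles the question of \cite[Remark~6.6]{MPS}.

\begin{example}\label{ex:PF}
Let $\BB=\big(\frac{11+\sqrt{37}}6,\frac{10+\sqrt{37}}7\big)$, so that $\delta=\frac{7+\sqrt{37}}2$. One checks that $\beta_1=3-1/\delta$ and $\beta_2=3-2/\beta_1$. This gives the carry rules and the matrix
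$$
3W_1=W_0+W_3,\qquad 3W_2=W_1+2W_3,\qquad A=\frac13\begin{pmatrix}1&1\\3&0\end{pmatrix}.
$$
Here $\varrho=\frac{1+\sqrt{13}}6<1$, so $\BB$ has (PF) but not (F). The expansions of $1$ are
$$
\t^{(1)}=212(1)^\omega,\qquad \t^{(2)}=2012(1)^\omega .
$$
Since $t^{(2)}_2=0<2=t^{(1)}_3$, the inequalities~\eqref{eq:GFS} fail.
\end{example}

\begin{example}\label{ex:F}
Let $\BB=\big(\frac{\sqrt{41}-1}2,\frac{6+\sqrt{41}}5\big)$, so that $\delta=\frac{7+\sqrt{41}}2$. Now $\beta_1=3-2/\delta$ and $\beta_2=3-1/\beta_1-1/\delta$, which gives
$$
3W_1=W_0+2W_3,\qquad 3W_2=W_1+W_3+W_4,\qquad A=\frac13\begin{pmatrix}2&1\\2&1\end{pmatrix}.
$$
The matrix is stochastic, so $\varrho=1$ and $\BB$ has (F). The expansions $\t^{(1)}=2120^\omega$ and $\t^{(2)}=21020^\omega$ again violate~\eqref{eq:GFS}.
\end{example}

\section{Necessary conditions}\label{sec:necessary}

In this section, $\BB$ is an alternate base with (PF). By Theorem~\ref{t:MPS}, all $W_n$ belong to the number field $\Q(\delta)$. We first show that a single subtraction decides Property (F).

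\begin{lemma}\label{l:one}
If $M(1-1/\delta)\in\widehat S$ for some integer $M\geq1$, then $\BB$ has (F).
\end{lemma}

\begin{proof}
For large $j$, the number $x=M\delta^{-j}$ lies in $S\cap(0,1)$ and satisfies $x-x/\delta\in S$. As $S/\delta\subset S$, a telescoping sum shows that $x-x/\delta^i\in S$ for all $i\geq1$.

Take $\varepsilon$ for $x$ from Lemma~\ref{l:concat}, and consider any $m\geq1$ with $W_m<\varepsilon$. Choose $i$ such that $\eta=x/\delta^i$ is smaller than $W_m$. Then
$$
x+(W_m-\eta)=(x-\eta)+W_m\in S\cap[0,1)=\Fin(\BB),
$$
and Lemma~\ref{l:concat} yields $W_m-\eta\in\Fin(\BB)$. Both $\eta$ and $W_m-\eta$ are therefore elements of $S$ smaller than $W_m$. It follows that $W_m$ is a finite sum of numbers $W_k$ with $k>m$. This holds for all large $m$, hence for all $m$ after multiplication by powers of $\delta$. Proposition~\ref{p:split} gives (F).
\end{proof}

We shall use the Perron--Frobenius theorem for cones~\cite{Birkhoff67}: if a linear map of a finite-dimensional real space preserves a closed convex pointed cone with non-empty interior, then the cone contains an eigenvector whose eigenvalue is the spectral radius.

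\begin{proposition}\label{p:conj}
An alternate base with (PF) but not (F) has a positive conjugate.
\end{proposition}

\begin{proof}
Let $H$ be the real vector space of $\Q$-linear maps $\Q(\delta)\to\R$, and let
$$
C=\{\varphi\in H:\varphi(W_n)\geq0\text{ for all }n\in\Z\}.
$$
This closed convex cone contains $\id$. It is pointed, because the $W_n$ span $\Q(\delta)$ over $\Q$.

Put $y=1-1/\delta$. By Lemma~\ref{l:one}, $y$ is not a non-negative rational combination of the $W_n$. Farkas' lemma over $\Q$ thus provides, for each $k$, a map $\varphi_k\in H$ with $\varphi_k(y)<0$ and $\varphi_k(W_n)\geq0$ for $|n|\leq k$. Normalize these maps in some norm and pass to a convergent subsequence. The limit is a non-zero $\varphi\in C$ with $\varphi(y)\leq0$. Since $y>0$, it is not a multiple of $\id$. Consequently, the span $E$ of $C$ has dimension at least~$2$.

The operator $(L\varphi)(x)=\varphi(x/\delta)$ preserves $C$, and hence $E$. The embeddings $\chi:\Q(\delta)\to\C$ form a basis of the complexification of $H$, and they are eigenvectors of $L$ with the pairwise distinct eigenvalues $1/\chi(\delta)$. By Theorem~\ref{t:MPS}, all these eigenvalues except $1/\delta$ have modulus at least $1$. As $\dim E\geq2$, the spectral radius of $L$ on $E$ is at least $1$.

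The cone $C$ has non-empty interior in $E$, so it contains an eigenvector for this spectral radius. The eigenvector has the form $c\psi$ for an embedding $\psi\neq\id$ and some $c\neq0$. Evaluating at $W_0=1$ shows that $c>0$. Hence $\psi(W_n)\geq0$ for all $n$, and the inequality is strict because $\psi$ is injective. We conclude that $\psi(\beta_n)=\psi(W_{n-1})/\psi(W_n)>0$.
\end{proof}

\begin{proposition}\label{p:pisot}
If an alternate base with (PF) has a positive conjugate, then it does not have (F), and $\delta$ is a Pisot number.
\end{proposition}

\begin{proof}
Let $\psi$ be the embedding given by the assumption. It is non-negative on $S$, whereas
$$
\psi(W_1-W_{p+1})=\psi(W_1)\big(1-1/\psi(\delta)\big)<0 .
$$
So $W_1-W_{p+1}\notin\Fin(\BB)$, and (F) fails.

Suppose that $\delta$ is a Salem number, and take an embedding $\chi$ with $|\chi(\delta)|=1$. Every integer $M\geq2$ belongs to $\widehat S$, so it has a finite expansion $M=\sum x_nW_n$. The digits are bounded and the sequence $|\chi(W_n)|$ is periodic. Applying $\chi$, we see that
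\begin{equation}\label{eq:salem}
\#\{n:x_n\neq0\}\geq cM
\end{equation}
with $c>0$ independent of $M$. On the other hand, $x_n\neq0$ implies both $W_n\leq M$ and $\psi(W_n)\leq\psi(M)=M$. These two inequalities leave only $O(\log M)$ positions $n$, which contradicts~\eqref{eq:salem} for large $M$.
\end{proof}

\section{Sufficient conditions}\label{sec:sufficient}

\subsection{Bases with a positive conjugate}

In general, the possibility of rewriting forbidden strings does not imply (PF), because the rewriting need not stop, see \cite[Example~5.5]{MPS}. A positive conjugate removes this difficulty.

\begin{proposition}\label{p:suff}
An alternate base satisfying Conditions 1--3 of Theorem~\ref{thm:char} has (PF).
\end{proposition}

\begin{proof}
Let $x\in\widehat S$, and consider the finitely supported sequences $z=(z_n)_{n\in\Z}$ in $\N$ with $\sum z_nW_n=x$. Each of them satisfies $z_nW_n\leq x$ and $z_n\psi(W_n)\leq\psi(x)$ for all $n$. This bounds both the support and the digits, so there are only finitely many such sequences. Let $z$ be the lexicographically greatest one, where smaller indices are more significant. We show that $z$ satisfies~\eqref{eq:greedy}, and thus is the expansion of $x$.

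If not, let $m$ be the largest index with $\sum_{k>m}z_kW_k\geq W_m$. If $z_k=t_{m,k}$ for all $k>m$, then we can erase these digits and add $1$ to $z_m$, contrary to the maximality of $z$. So there is a least $N>m$ with $z_N\neq t_{m,N}$.

Suppose that $z_N<t_{m,N}$. By the choice of $m$, we have $\sum_{k>N}z_kW_k<W_N$, and hence
$$
\sum_{k>m}z_kW_k<\sum_{m<k<N}t_{m,k}W_k+(z_N+1)W_N\leq W_m,
$$
a contradiction. Therefore $z_N\geq t_{m,N}+1$. We can then subtract from $z$ the digits $t_{m,m+1},\dots,t_{m,N-1},t_{m,N}+1$ at the positions $m+1,\dots,N$, and add the finite expansion of their value $\theta_{m,N}$. As $\theta_{m,N}>W_m$, this expansion has a non-zero digit at some position $\leq m$. The new sequence is lexicographically greater than $z$, which is again a contradiction.
\end{proof}

Under Conditions 1 and 2, the sequences $\t^{(\ell)}$ are eventually periodic, by Theorem~\ref{t:CCK} applied to $\beta_\ell-\floor{\beta_\ell}$ in the base $\BB^{(\ell+1)}$. So we can choose $h\geq1$ and a positive multiple $q$ of $p$ such that
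$$
t^{(\ell)}_{j+q}=t^{(\ell)}_j\quad\text{for all $\ell$ and all }j>h,\qquad W_{m+h}<W_{m-1}-W_m\quad\text{for all }m.
$$

\begin{proposition}\label{p:finite}
Under Conditions 1 and 2 of Theorem~\ref{thm:char}, it is enough to verify Condition 3 for $1\leq m\leq p$ and $m<N<m+h+q$.
\end{proposition}

\begin{proof}
The restriction on $m$ follows from $\theta_{m+p,N+p}=\theta_{m,N}/\delta$. By~\eqref{eq:t},
$$
\theta_{m,N}=W_m+Y_{m,N},\qquad\text{where}\quad Y_{m,N}=W_N-\sum_{k>N}t_{m,k}W_k\in(0,W_N].
$$
Let $N\geq m+h$. Then $Y_{m,N}<W_m$ and $\theta_{m,N}<W_{m-1}$. So the expansion of $\theta_{m,N}$ consists of the digit $1$ at position $m$, followed by the expansion of $Y_{m,N}$. Moreover, $Y_{m,N+q}=\delta^{-q/p}Y_{m,N}$. Hence the expansion of $\theta_{m,N+q}$ is finite if and only if that of $\theta_{m,N}$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that $\BB$ has (PF) but not (F). Conditions 1 and 2 follow from Propositions~\ref{p:conj} and~\ref{p:pisot}, and Condition 3 holds because $\theta_{m,N}\in\widehat S$. Conversely, the three conditions give (PF) by Proposition~\ref{p:suff}, and they exclude (F) by Proposition~\ref{p:pisot}.

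Each of the finitely many tests in Proposition~\ref{p:finite} is effective. Indeed, by Theorem~\ref{t:CCK}, the pair $(n\bmod p,\,R_n(x)/W_n)$ eventually repeats when the algorithm is run on $x\in\Q(\delta)$, and at that moment we know whether the expansion is finite. The last sentence of the theorem combines Propositions~\ref{p:conj} and~\ref{p:pisot}.
\end{proof}

\subsection{Carry rules in Cantor real bases}

Now let $\BB$ be an arbitrary Cantor real base with a carry rule~\eqref{eq:rule} at each position $n\geq2$. For $N\geq n$, put
$$
E_{n,N}=\sum_{k>N}a_{n,k}W_k\geq0 .
$$
For fixed $n$, this number vanishes when $N$ is large. The following lemma expresses the greedy algorithm in terms of carries.

\begin{lemma}\label{l:carry}
Let $x=\sum_{k=1}^Kz_kW_k\in[0,1)$ with $z_k\in\Z$, and put $Z_N=\sum_{N<k\leq K}z_kW_k$. Define integers $c_2,c_3,\dots$ by
\begin{equation}\label{eq:c}
c_{N+1}=\bigg\lfloor\frac1{W_N}\Big(Z_N+\sum_{n=2}^Nc_nE_{n,N}\Big)\bigg\rfloor\qquad(N\geq1).
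\end{equation}
Then, for all $N\geq1$,
\begin{equation}\label{eq:R}
R_N(x)=Z_N+\sum_{n=2}^Nc_nE_{n,N}-c_{N+1}W_N .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:c}, the right-hand side of~\eqref{eq:R} lies in $[0,W_N)$. It remains to show that it is congruent to $R_{N-1}(x)$ modulo $W_N\Z$. For $N=1$, this follows from $x=z_1W_1+Z_1$. For $N\geq2$, use~\eqref{eq:R} for $N-1$ together with the congruences
$$
Z_{N-1}\equiv Z_N,\qquad E_{n,N-1}\equiv E_{n,N}\quad(n<N),\qquad -W_{N-1}\equiv E_{N,N}.
$$
The last of them is the carry rule at position $N$.
\end{proof}

The coefficients $E_{n,N}$ are non-negative, so the recursion~\eqref{eq:c} obeys a maximum principle.

\begin{proposition}\label{p:max}
Suppose that $(v_n)_{n\geq2}$ is a sequence of positive reals which takes only finitely many values and satisfies
\begin{equation}\label{eq:v}
\sum_{n=2}^Nv_nE_{n,N}\leq v_{N+1}W_N\qquad\text{for all }N\geq2 .
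\end{equation}
Then $\BB$ has (PF).
\end{proposition}

\begin{proof}
Let $x\in S\cap[0,1)$, and apply Lemma~\ref{l:carry} with all $z_k\geq0$. Then all $c_n$ are non-negative. Put
$$
I_N=\{n: 2\leq n\leq N,\ E_{n,N}>0\},\qquad \mu_N=\max_{n\in I_N}\frac{c_n}{v_n},
$$
with $\mu_N=0$ if $I_N$ is empty. For $N\geq K$ we have $Z_N=0$, so~\eqref{eq:R} and~\eqref{eq:v} give
\begin{equation}\label{eq:max}
R_N(x)+c_{N+1}W_N\leq\mu_Nv_{N+1}W_N .
\end{equation}
In particular, $c_{N+1}/v_{N+1}\leq\mu_N$. Since $I_{N+1}\subset I_N\cup\{N+1\}$, the sequence $(\mu_N)_{N\geq K}$ is non-increasing. Its terms lie in the set $\{c/v_n:c\in\N,\ n\geq2\}$, which has finitely many points in each bounded interval. So $\mu_N$ equals a constant $\mu$ for all large $N$.

If $\mu=0$, then~\eqref{eq:max} shows that $R_N(x)=0$ for large $N$. Let $\mu>0$. Each index $n$ belongs to only finitely many sets $I_N$, so the maximum $\mu$ is attained at arbitrarily large indices. Thus $c_{N+1}=\mu v_{N+1}$ for arbitrarily large $N$, and~\eqref{eq:max} again gives $R_N(x)=0$. In both cases $x\in\Fin(\BB)$, and we conclude by~\eqref{eq:PF}.
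\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Subtracting the identities~\eqref{eq:t} for $m=n-1$ and $m=n$, we obtain~\eqref{eq:rule} with
\begin{equation}\label{eq:GFSrule}
b_n=t_{n-1,n}+1,\qquad a_{n,k}=t_{n,k}-t_{n-1,k}.
\end{equation}
Under the assumptions of Item~1, these are carry rules for all $n\geq2$. The sum
$$
\sum_{n=2}^NE_{n,N}=\sum_{k>N}(t_{N,k}-t_{1,k})W_k
$$
is at most $W_N$. So Proposition~\ref{p:max} applies with $v_n=1$, and Item~1 follows.

If $\t^{(\ell)}$ is finite for all $\ell\geq2$, then Item~1 gives (PF), and Proposition~\ref{p:split} gives (F). Conversely, assume (F) and let $m\geq1$. Then $W_m-t_{m,m+1}W_{m+1}$ belongs to $\Fin(\BB)$. Its expansion is $0^{m+1}t_{m,m+2}t_{m,m+3}\cdots$, so $\t^{(m+1)}$ is finite.
\end{proof}

\section{Alternate bases with carry rules}\label{sec:class}

We now prove Theorem~\ref{thm:matrix} and Corollary~\ref{c:large}. Let $\BB$ be an alternate base with periodic carry rules. The carry matrix $A$ is non-negative, and it is irreducible because of the term $u_{n-1}$ in~\eqref{eq:A}. Hence it has a positive left eigenvector $y$ for the eigenvalue $\varrho$. Multiplying by $y$, we obtain the following facts about a positive vector $u$, with inequalities read componentwise.
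\begin{itemize}
\item[(a)] If $Au\leq u$, then $\varrho\leq1$. If also $Au\neq u$, then $\varrho<1$.
\item[(b)] If $Au\geq u$ and $\varrho\leq1$, then $Au=u$.
\end{itemize}
Put $v_n=y_n/b_n$, extended periodically. The equation $yA=\varrho y$ then reads
\begin{equation}\label{eq:left}
v_{k+1}+\sum_{n<k}v_na_{n,k}=\varrho\,b_kv_k\qquad(k\in\Z).
\end{equation}
Here and below, $n$ runs over $\Z$, and the sums over $n$ have finitely many non-zero terms.

\begin{lemma}\label{l:D}
For every $N\in\Z$,
$$
v_{N+1}W_N-\sum_{n\leq N}v_nE_{n,N}=(1-\varrho)\sum_{k>N}b_kv_kW_k .
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $D_N$. We have $W_{N-1}=b_NW_N-E_{N,N}$, and $E_{n,N-1}=a_{n,N}W_N+E_{n,N}$ for $n<N$. Together with~\eqref{eq:left}, this gives
$$
D_{N-1}-D_N=\Big(b_Nv_N-v_{N+1}-\sum_{n<N}v_na_{n,N}\Big)W_N=(1-\varrho)b_Nv_NW_N .
$$
Since $D_{N+p}=D_N/\delta$, the sequence $D_N$ tends to zero as $N\to+\infty$, and the claim follows by summation.
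\end{proof}

\begin{proposition}\label{p:le1}
If $\varrho\leq1$, then $\BB$ has (PF) and $\delta$ is a Pisot number.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:D}, the periodic sequence $(v_n)$ satisfies~\eqref{eq:v}. So (PF) follows from Proposition~\ref{p:max}.

In view of Theorem~\ref{t:MPS}, it remains to exclude an embedding $\chi$ with $|\chi(\delta)|=1$. For such $\chi$, the sequence $u_n=|\chi(W_n)|$ is positive and $p$-periodic. Applying $\chi$ and the triangle inequality to~\eqref{eq:rule}, we get $Au\geq u$, and hence $Au=u$ by (b). Equality in the triangle inequality forces $\chi(W_{n-1})$ and $\chi(W_n)$ to have the same argument. Thus all $\chi(\beta_n)$ are positive. Then $\chi(\delta)=1$, which is impossible since $\delta\neq1$.
\end{proof}

\begin{proposition}\label{p:notF}
If $\varrho<1$ and $\delta\notin\N$, then $\BB$ does not have (F).
\end{proposition}

\begin{proof}
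We first claim that for every $N$ there is $n\leq N$ with $E_{n,N}>0$. Otherwise, the rules at the positions $n\leq N$ involve no position beyond $N$. Descending induction on $n$ then gives $W_{n-1}\in W_N\Z$ for all $n\leq N$. In particular, $\delta=W_{N-p}/W_N$ is an integer, contrary to the assumption.

Choose $J\geq1$ such that $a_{n,k}=0$ whenever $k-n>J$. Then $E_{n,N}>0$ implies $n>N-J$. Put $K=J+2$, and apply Lemma~\ref{l:carry} to $x=W_1-W_K$. Induction on~\eqref{eq:c} shows that $c_{N+1}\leq-1$ for all $N\geq1$. Indeed, for $N<K$ we have $Z_N<0$. For $N\geq K$ we have $Z_N=0$, and the claim provides a negative term $c_nE_{n,N}$ with $2\leq n\leq N$.

By Lemma~\ref{l:D} and periodicity, there is $\kappa<1$ such that $\sum_{n\leq N}v_nE_{n,N}\leq\kappa v_{N+1}W_N$ for all $N$. If $x$ had a finite expansion, then~\eqref{eq:R} would give
$$
\frac{|c_{N+1}|}{v_{N+1}}\leq\kappa\max_{N-J<n\leq N}\frac{|c_n|}{v_n}
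$$
for all large $N$. This forces $c_N\to0$, a contradiction. Hence $W_1-W_K\notin\Fin(\BB)$.
\end{proof}

\begin{proposition}\label{p:holder}
If $\BB$ has (PF) but not (F), then $\varrho<1$ and $\delta\notin\N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:conj}, there is an embedding $\psi\neq\id$ with all $\psi(W_n)>0$. In particular, $\delta$ is irrational. Since $0<\psi(\delta)<1<\delta$, some $s\in(0,1)$ satisfies $\delta^s\psi(\delta)^{1-s}=1$. The sequence
$$
u_n=W_n^{\,s}\,\psi(W_n)^{1-s}
$$
is then positive and $p$-periodic. H\"older's inequality, combined with~\eqref{eq:rule} and its image under $\psi$, yields
$$
u_{n-1}+\sum_{k>n}a_{n,k}u_k\leq(b_nW_n)^s\big(b_n\psi(W_n)\big)^{1-s}=b_nu_n .
$$
Equality requires the ratio $\psi(W_k)/W_k$ to be the same for all terms on the right-hand side of~\eqref{eq:rule}. It then equals $\psi(W_n)/W_n$, and the term $W_{n-1}$ gives $\psi(\beta_n)=\beta_n$. This cannot happen for every $n$, because $\psi(\delta)\neq\delta$. So $Au\leq u$ and $Au\neq u$, and (a) gives $\varrho<1$.
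\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Item~1 is Proposition~\ref{p:le1}. Item~2 follows from Item~1 and Propositions~\ref{p:notF} and~\ref{p:holder}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:large}]
If the $p$ expansions are finite, then multiplying them by $W_n$ gives carry rules, and Theorem~\ref{thm:matrix} applies. So we only need to show that (PF) makes them finite. By~\eqref{eq:large},
$$
W_{n-1}\leq b_nW_n<W_{n-2},\qquad b_nW_n-W_{n-1}=(b_n-\beta_n)W_n<W_n .
$$
The expansion of $b_nW_n\in\widehat S$ therefore has the digit $1$ at position $n-1$ and the digit $0$ at position $n$, followed by $a_{n,n+1}a_{n,n+2}\cdots$. Under (PF), it is finite.

Finally, $\frac32\beta>\ceil\beta$ for all $\beta\geq\frac32$, so~\eqref{eq:large} holds when all $\beta_n\geq\frac32$.
\end{proof}

\begin{remark}\label{r:GFS}
Let us place the class~\eqref{eq:GFS} within Theorem~\ref{thm:matrix}. The inequalities say that the sequence $(t_{k-j,k})_{j\geq1}$ is non-increasing for each $k$. Up to periodicity there are only $p$ such sequences, so all of them are constant from some common index on. Hence~\eqref{eq:GFSrule} defines carry rules, and a telescoping sum gives
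$$
1+\sum_{n<k}a_{n,k}\leq b_k\qquad\text{for all }k .
$$
The positive row vector $b=(b_1,\dots,b_p)$ thus satisfies $bA\leq b$, and so $\varrho\leq1$. In particular, $\delta$ is a Pisot number for every base in this class.

We see that~\eqref{eq:GFS} bounds the column sums of the array $(a_{n,k})$. Examples~\ref{ex:PF} and~\ref{ex:F} satisfy instead the bound $1+\sum_ka_{n,k}\leq b_n$ on its row sums. For $p=1$, both bounds are equivalent to $\varrho\leq1$. For $p\geq2$ they differ, which explains why the statement of~\cite{Akiyama06} does not extend literally.
\end{remark}

We finish with a base that has (PF) but not (F), and to which Theorem~\ref{thm:matrix} does not apply. It is covered only by Theorem~\ref{thm:char}.

\begin{example}\label{ex:small}
Let $\delta=\frac{3+\sqrt5}2$, $\beta_2=2+1/\delta$ and $\beta_1=\delta/\beta_2\approx1.099$. Then
$$
W_{2k}=\delta^{-k},\qquad W_{2k-1}=2\delta^{-k}+\delta^{-k-1},
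$$
so $\widehat S$ is the set of finite sums of powers of $\delta$. The constant base $\delta$ has the carry rule $3\delta^{-1}=1+\delta^{-2}$, with $\varrho=2/3$. Hence every $x\in\widehat S$ has a finite expansion in base $\delta$.

If $W_{2k}\leq x<W_{2k-1}$, this expansion has a non-zero digit at position $k$. If $W_{2k-1}\leq x<W_{2k-2}$, it begins with the digits $21$ at the positions $k$ and $k+1$. In both cases, subtracting the largest $W_n\leq x$ lowers some digits of the expansion in base $\delta$. So the greedy algorithm in $\BB=(\beta_1,\beta_2)$ terminates, and $\BB$ has (PF). The embedding with $\psi(\delta)=1/\delta$ gives a positive conjugate, so (F) fails.

However, there is no carry rule at position $2$. The $\Q$-linear map $\psi-\delta^2\id$ sends $\delta^{-k}$ to $\delta^k-\delta^{2-k}$. It therefore vanishes at $W_2$, while it is positive at $W_1$ and at every $W_k$ with $k>2$. This is incompatible with~\eqref{eq:rule} for $n=2$.
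\end{example}

\section{Comments}\label{sec:comments}

Theorem~\ref{thm:char} reduces the study of (PF) in alternate bases to that of (F), as Akiyama's theorem does for $p=1$. We do not characterize (F) itself. For bases satisfying~\eqref{eq:large}, Property (F) requires carry rules, and the case not decided by Theorem~\ref{thm:matrix} is $\varrho>1$, where (PF) and (F) are equivalent.

The question whether $\delta$ can be a Salem number, raised in \cite[Remark~4.6]{MPS}, is settled here only in part. A base with (PF) and with a Salem product $\delta$ would have to satisfy (F), by Theorem~\ref{thm:char}, and every carry matrix of it would have $\varrho>1$, by Theorem~\ref{thm:matrix}. Moreover, doubling a number could move its last non-zero digit arbitrarily far to the right. Indeed, a uniform bound on this displacement would leave the expansion of $2^j$ with $O(j)$ non-zero digits, which contradicts~\eqref{eq:salem}. We expect that no such base exists, but we have no proof.

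\begin{thebibliography}{99}

\bibitem{Akiyama06}
S.~Akiyama, \emph{Positive finiteness of number systems}, in Number Theory: Tradition and Modernization, Dev. Math. 15, Springer, 2006, pp.~1--10.

\bibitem{ABBPT05}
S.~Akiyama, T.~Borb\'ely, H.~Brunotte, A.~Peth\H{o} and J.~M. Thuswaldner, \emph{Generalized radix representations and dynamical systems I}, Acta Math. Hungar. 108 (2005), pp.~207--238.

\bibitem{AFMP03}
P.~Ambro\v{z}, C.~Frougny, Z.~Mas\'akov\'a and E.~Pelantov\'a, \emph{Arithmetics on number systems with irrational bases}, Bull. Belg. Math. Soc. Simon Stevin 10 (2003), pp.~641--659.

\bibitem{Birkhoff67}
G.~Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly 74 (1967), pp.~274--276.

\bibitem{CD20}
J.~Caalim and S.~Demegillo, \emph{Beta Cantor series expansion and admissible sequences}, Acta Polytechnica 60 (2020), pp.~214--224.

\bibitem{CC21}
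\'E.~Charlier and C.~Cisternino, \emph{Expansions in Cantor real bases}, Monatsh. Math. 195 (2021), pp.~585--610.

\bibitem{CCK22}
\'E.~Charlier, C.~Cisternino and S.~Kreczman, \emph{On periodic alternate base expansions}, J. Number Theory 254 (2024); arXiv:2206.01810.

\bibitem{FS92}
C.~Frougny and B.~Solomyak, \emph{Finite beta-expansions}, Ergodic Theory Dynam. Systems 12 (1992), pp.~713--723.

\bibitem{GK15}
J.~Guzm\'an and C.~Klivans, \emph{Chip-firing and energy minimization on M-matrices}, J. Combin. Theory Ser. A 132 (2015); arXiv:1403.1635.

\bibitem{Hollander}
M.~Hollander, \emph{Linear numeration systems, finite beta expansions, and discrete spectrum of substitution dynamical systems}, PhD thesis, University of Washington, 1996.

\bibitem{MP24}
Z.~Mas\'akov\'a and E.~Pelantov\'a, \emph{Periodicity and pure periodicity in alternate base systems}, arXiv:2402.01367.

\bibitem{MPS}
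Z.~Mas\'akov\'a, E.~Pelantov\'a and K.~Studeni\v{c}ov\'a, \emph{Finiteness property in Cantor real numeration systems}, arXiv:2302.10708.

\bibitem{Renyi57}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), pp.~477--493.

\end{thebibliography}

\end{document}
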